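\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Inj}{\operatorname{Inj}}

\begin{document}

\title[Convexity and log-quasimode estimates]{Convexity and sharp log-quasimode estimates on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp $L^2\to L^q$ bounds, $2<q\le 2(n+1)/(n-1)$, of Huang and Sogge for spectral windows of width $1/\log\la$ on compact manifolds of nonpositive or negative curvature. It uses neither pseudodifferential cutoffs nor bilinear restriction theory. We transfer dispersive bounds directly from the universal cover. The interactions between different deck transformations are controlled by two applications of the Schwarz inequality and one oscillatory integral whose phase, a sum of four distance functions, is convex.
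\end{abstract}

\maketitle

\section{Introduction and main results}

How large can the $L^q$-norm of a quasimode be on a compact manifold of nonpositive curvature, if its spectrum lies in a window of logarithmic width? For critical and subcritical exponents, the sharp answer was found by Huang and Sogge~\cite{HS}. Our purpose is to give an elementary proof of their upper bounds which treats all dimensions and all of these exponents in the same way.

We first recall the estimates that are being improved. Let $(M,g)$ be a connected compact Riemannian manifold without boundary, of dimension $n\ge2$. Let $P=\sqrt{-\Delta_g}$, and let $\chi_I$ be the spectral projection of $P$ associated with an interval $I$. Put
\begin{equation}\label{exponents}
q_c=\tfrac{2(n+1)}{n-1},\qquad \mu(q)=\tfrac{n-1}2\bigl(\tfrac12-\tfrac1q\bigr),\quad 2\le q\le q_c .
\end{equation}
Sogge~\cite{S88} showed that, on any such manifold,
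\begin{equation}\label{universal}
\|\chi_{[\tau,\tau+1]}\|_{2\to q}\le C(1+\tau)^{\mu(q)},\qquad \tau\ge0,\quad 2\le q\le q_c,
\end{equation}
where $\|\cdot\|_{p\to q}$ is the $L^p\to L^q$ operator norm. We shall prove the following.

\begin{theorem}[Huang--Sogge]\label{main}
Let $\la\ge e$ and $1\le T\le\log\la$. If the sectional curvatures of $M$ are nonpositive, then
\begin{equation}\label{nonpos}
\|\chi_{[\la,\la+1/T]}\|_{2\to q}\le C\,(\la/T)^{\mu(q)},\qquad 2<q\le q_c,
\end{equation}
with $C$ depending only on $M$. If they are negative, then
\begin{equation}\label{neg}
\|\chi_{[\la,\la+1/T]}\|_{2\to q}\le C_q\,\la^{\mu(q)}\,T^{-1/2},\qquad 2<q\le q_c,
\end{equation}
with $C_q$ depending only on $M$ and $q$.
\end{theorem}

The case $T=\log\la$ is \cite[Theorem 1.1]{HS}. The other values of $T$ give the upper bounds used in the classification of space forms in \cite[Theorem 1.2]{HS}. It is also shown there that \eqref{nonpos} is sharp on flat manifolds and that \eqref{neg} is always sharp. We do not revisit these lower bounds.

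Logarithmic improvements of this kind go back to B\'erard~\cite{Be} for $q=\infty$, and to Hassell and Tacy~\cite{HT} for $q>q_c$. The range $q\le q_c$ is harder, since one must also exclude concentration along geodesics. The theorem was preceded by work of Sogge and Zelditch~\cite{SZ}, Sogge~\cite{S17}, Blair and Sogge~\cite{BS18,BS19}, and Blair, Huang and Sogge~\cite{BHS}. Very recently, Zhang~\cite{Z} extended \eqref{nonpos} to manifolds without conjugate points and \eqref{neg} to manifolds with Anosov geodesic flow. Blair~\cite{Bl} has obtained subcritical gains under other dynamical hypotheses by means of wave packet transforms.

The proofs of the sharp bounds in \cite{HS} and \cite{Z} split a quasimode into pieces microlocalized to thin tubes in phase space, estimate the pieces, and reassemble them. In \cite{HS} the last step requires commutator estimates, a Whitney decomposition, parabolic rescaling and the bilinear oscillatory integral theorem of Lee~\cite{L}, with a separate argument for $n=2$. Lee's theorem, which is also used in \cite{Z}, rests on the induction on scales of Wolff~\cite{W} and Tao~\cite{T}. None of these tools appears below. Besides \eqref{universal} and the Riesz--Thorin theorem, we use only the classical comparison theorems and the Hadamard parametrix.

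Our approach differs from the earlier ones in two ways.

First, no partition of phase space has to be constructed, because the deck group supplies one. At time $t$, a wave on $M$ is a sum of translates $u_\gamma$ of a single wave on the universal cover $X$. The $\ell^q$-sum of the $L^q$-norms of the translates is at most the $L^q(X)$-norm of that wave, which obeys a dispersive estimate. What is left over consists of products $u_{\gamma_1}u_{\gamma_2}$ of waves that cross at an angle $\gtrsim e^{-Ct}$.

Second, since $t$ is a small multiple of $\log\la$, {\em any} power saving for these products is enough, and such a saving can be proved by hand. In $\int uv\,\overline u\,\overline v$ the waves $u,v$ are outgoing, with phases $e^{i\la d(x,y)}$, and their conjugates are incoming. We use the Schwarz inequality twice to exchange the two incoming waves for outgoing ones. The resulting phase is a sum of four distance functions. It is strictly convex because the curvature is nonpositive and $u$ and $v$ are transverse. Stationary phase in all $n$ variables then gives $\la^{-n/2}$, where $\la^{-(n-1)/2}$ would just fail to give a saving.

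We have not seen these two steps elsewhere, but they are combined with several familiar ideas. Lifting to the cover is due to B\'erard, and the use of volume comparison for the amplitude comes from \cite{SZ}. Comparison geometry was used to control the directions of deck transformations in \cite{BS18}. Interpolating $L^2$ and $L^1\to L^\infty$ bounds on time intervals is the argument of Tomas~\cite{To}, which \cite{HS} applies to microlocalized operators. Splitting near the height of a Gaussian beam comes from \cite{S17,BS19}, which build on Bourgain~\cite{Bo}. Bounding a sum by its largest term plus transverse products is the simplest case of the method of Bourgain and Guth~\cite{BG}; see also \cite{TVV}.

In \S2 we deduce Theorem~\ref{main} from a kernel formula and a bilinear estimate. The bilinear estimate is proved in \S3, and \S4 contains two questions. The kernel formula, which is standard, is derived in the appendix.

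\section{Proving the spectral projection estimates}

From now on the curvature of $M$ is nonpositive and $\la$ is large. Constants implicit in $\lesssim$ may depend on $M$, $q$ and fixed cutoff functions. We normalize using the height of a Gaussian beam, setting
\[
H=\la^{\frac{n-1}4},\qquad \|f\|_*=\|f\|_2+H\|f\|_1 .
\]
Note that $\la^{\mu(q)}=H^{1-2/q}$. The rate of dispersion will be
\[
\omega(r)=r^{-\frac{n-1}2}\qquad\text{or}\qquad \omega(r)=\bigl(\nu^{-1}\sinh \nu r\bigr)^{-\frac{n-1}2}.
\]
The second choice is used for \eqref{neg}, with $\nu>0$ chosen so that the curvatures are at most $-\nu^2$.

For $\phi\in C_0^\infty(\R)$, let
\begin{equation}\label{W}
W^M_\phi=\int\phi(s)\,e^{i\la s}\cos (sP)\,ds,
\end{equation}
and let $W_\phi$ be the operator given by the same formula on the universal cover $X$. Both have $L^2$ operator norm at most $\|\phi\|_1$.

We fix $0<\delta\le\frac1{14}\min(1,\Inj M)$, depending only on $M$ and small enough for the proof of \eqref{angle} below. A {\em bump at time} $t\ge1$ is a real function $\phi\in C_0^\infty((t-\delta,t+\delta))$ with $|\phi^{(k)}|\le C_k$, where the $C_k$ are fixed constants. Our key estimate says that the dispersive bound for $X$ remains true on $M$, up to an error with a power saving.

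\begin{proposition}\label{transfer}
There are $\e,\kappa,C_M>0$, depending only on $M$, such that if $\phi$ is a bump at time $t\in[1,\e\log\la]$ and $2<q<\infty$, then
\begin{align}
|\langle W^M_\phi f,f\rangle|&\lesssim \bigl(H^2\omega(t)\bigr)^{1-\frac2q}\|f\|_{q'}^2+\la^{-\kappa}\|f\|_*^2,\label{good}\\
|\langle W^M_\phi f,f\rangle|&\lesssim e^{C_Mt}H^2\|f\|_1^2.\label{crude}
\end{align}
\end{proposition}

Before proving this, let us see that it implies the theorem.

\subsection{Proof of Theorem~\ref{main}}

Fix $q\in(2,q_c]$, and write $p=q'$ and $\chi=\chi_{[\la,\la+1/T]}$. Bounded $\la$ are covered by \eqref{universal}. Enlarging the window if necessary, we may assume that $1\le T\le c\log\la$, where $c=c(M,q)\le\e/2$ will be chosen below. Let
\[
S=T^{-1}\Bigl(1+\sum_{1\le j\delta\le 2T}\omega(j\delta)^{1-\frac2q}\Bigr).
\]
For the first choice of $\omega$ we have $S\lesssim T^{-2\mu(q)}$, since $\frac{n-1}2(1-\frac2q)=2\mu(q)<1$. For the second we have $S\lesssim T^{-1}$. By duality, both estimates for our fixed $q$ therefore follow from
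\begin{equation}\label{goal}
\|\chi f\|_2^2\lesssim S\qquad\text{if }\ \|f\|_p=H^{\frac2q-1}.
\end{equation}
A constant independent of $q$ in \eqref{nonpos} is then obtained by interpolating between $q=2$ and $q=q_c$.

Choose an even $\Psi\in\mathcal S(\R)$ with $\Psi\ge0$, $\Psi\ge1$ on $[-1,1]$, and $\supp\hat\Psi\subset[-1,1]$. As self-adjoint operators,
\[
\chi\le\Psi(T(\la-P))+\Psi(T(\la+P))=\frac1{\pi T}\int\hat\Psi(s/T)\,e^{i\la s}\cos(sP)\,ds .
\]
Choose a real $\beta\in C_0^\infty((-1,1))$ whose integer translates sum to one. For $j\delta\ge1$ the function $\phi_j(s)=\beta(s/\delta-j)\hat\Psi(s/T)$ is a bump at time $j\delta$, and it vanishes if $j\delta>2T$. The last operator equals
\[
\frac1{\pi T}\Bigl(W^M_{\phi_0}+\sum_{1\le j\delta\le2T}\bigl(W^M_{\phi_j}+(W^M_{\phi_j})^*\bigr)\Bigr),
\]
where $\phi_0$ stays in a bounded subset of $C_0^\infty(\R)$. The multiplier of $W^M_{\phi_0}$ is $O((1+|\la-\tau|)^{-3})$ for $\tau\ge0$. So, by the dual of \eqref{universal},
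\[
|\langle W^M_{\phi_0}h,h\rangle|\lesssim\sum_{k\ge0}(1+|\la-k|)^{-3}\|\chi_{[k,k+1]}h\|_2^2\lesssim H^{2-\frac4q}\|h\|_p^2 .
\]
Thus, for every $h$,
\begin{equation}\label{TT}
\|\chi h\|_2^2\lesssim T^{-1}H^{2-\frac4q}\|h\|_p^2+T^{-1}\sum_{1\le j\delta\le2T}|\langle W^M_{\phi_j}h,h\rangle| .
\end{equation}

Now take $f$ as in \eqref{goal}, so that $\int|f|^p=H^{p-2}$, and let $\alpha=\kappa/4$. Write $f=f_-+f_0+f_+$, where $f_-$ is the part of $f$ on which $|f|<\la^{-\alpha}H$, and $f_+$ is the part on which $|f|>\la^\alpha H$. Since $1<p<2$,
\[
\|f_-\|_2^2\le\la^{-\alpha(2-p)},\qquad H\|f_+\|_1\le\la^{-\alpha(p-1)},\qquad \|f_0\|_*\le2\la^\alpha .
\]
For $f_-$ we just use $\|\chi\|_{2\to2}\le1$. For $f_+$ we use \eqref{TT} and \eqref{crude}, and for $f_0$ we use \eqref{TT} and \eqref{good}. This gives
\begin{gather*}
\|\chi f_-\|_2^2\le\la^{-\alpha(2-p)},\qquad \|\chi f_+\|_2^2\lesssim T^{-1}+e^{2C_MT}\la^{-2\alpha(p-1)},\\
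\|\chi f_0\|_2^2\lesssim S+\la^{-\kappa/2}.
\end{gather*}
Choose $c$ so that $2C_Mc\le\alpha(p-1)$. Since any negative power of $\la$ is $O(T^{-1})$, and $T^{-1}\le S$, we obtain \eqref{goal}. \qed

\subsection{Estimates on the universal cover}

Write $M=X/\Gamma$, let $d$ be the distance on $X$, and put $d_y=d(\,\cdot\,,y)$. Fix $b>0$ so that the curvatures are at least $-b^2$. We shall use the following consequences of the Rauch and Hessian comparison theorems (see, e.g., \cite{Pe}). Each $d_y$ is convex along geodesics, and away from $y$
\begin{equation}\label{hess}
d_y^{-1}\bigl(|\xi|^2-\langle\xi,\nabla d_y\rangle^2\bigr)\le\nabla^2d_y(\xi,\xi)\le b\coth(b\,d_y)\,|\xi|^2 .
\end{equation}
The maps $\exp_x^{-1}$ are $1$-Lipschitz. Two geodesic segments of length $r$ which leave a point at angle $\theta$ end at most $b^{-1}\sinh(br)\,\theta$ apart. Finally, the volume of balls grows at most exponentially.

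The first ingredient for Proposition~\ref{transfer} says that $W_\phi$ has an outgoing kernel when $\phi$ is supported in positive times. It is proved in the appendix.

\begin{lemma}\label{kernel}
There is a $C_0=C_0(M)$ with the following property. Let $\Lambda\ge e$, and suppose that $\phi\in C_0^\infty(\R)$ is supported in $[\Lambda^{-1},\log\Lambda]$, with $|\phi^{(k)}|\le C_k\Lambda^k$ for all $k$. Then, with $r=d(x,y)$,
\[
W_\phi(x,y)=H^2e^{i\la r}a(x,y)+R(x,y),\qquad |R|\lesssim\Lambda^{C_0}\la^{-1}.
\]
The kernel vanishes if $r>\max\supp\phi$. The amplitude $a$ is smooth and vanishes unless $r\in\supp\phi$. For such $r$,
\[
|a|\lesssim|\phi(r)|\,\omega(r)+\Lambda^{C_0}\la^{-1},\qquad |\nabla_x^ka|+|\nabla_x^{k+1}r|\lesssim\Lambda^{C_0},\quad 0\le k\le n .
\]
\end{lemma}

Let $\phi$ be a bump at time $t\in[1,\e\log\la]$, and put $U=W_\phi$. The lemma applies with $\Lambda=e^{2t}$. If $\e$ is small, then $\Lambda^{C_0}\la^{-1}\le\la^{-1/2}\lesssim\omega(t)$, and so
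\begin{gather}
\|U\|_{2\to2}\lesssim1,\qquad \|U\|_{1\to\infty}\lesssim H^2\omega(t)\lesssim H^2,\label{endpoints}\\
|U(x,y)|\lesssim\la^{-1/2}\quad\text{if }\ |d(x,y)-t|\ge\delta .\label{offshell}
\end{gather}
By \eqref{endpoints} and the Riesz--Thorin theorem,
\begin{equation}\label{dispersive}
\|U\|_{L^{q'}(X)\to L^q(X)}\lesssim\bigl(H^2\omega(t)\bigr)^{1-\frac2q},\qquad 2\le q\le\infty .
\end{equation}

The second ingredient is the bilinear estimate, whose proof we postpone to \S3. Balls will be closed, and $2B$ is the ball concentric with $B$ of twice the radius.

\begin{proposition}\label{bilinear}
There is a $\sigma=\sigma(M)\in(0,\frac12)$ such that the following holds if $\e$ is small enough. Let $U$ be as above, and let $B\subset X$ be a ball of radius $\delta$. Suppose that $f_1,f_2$ are supported outside $2B$, that $\|f_1\|_*,\|f_2\|_*\le1$, and that
\begin{equation}\label{convex}
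\nabla^2(d_{y_1}+d_{y_2})\ge\la^{-\sigma}g\quad\text{on }2B,\qquad\text{for all }\ y_i\in\supp f_i .
\end{equation}
Then
\begin{equation}\label{bil}
\int_B|Uf_1|^2|Uf_2|^2\,dx\lesssim\la^{-\sigma/4}H^2 .
\end{equation}
\end{proposition}

Without the factor $\la^{-\sigma/4}$, this would follow at once from \eqref{endpoints}.

\subsection{Proof of Proposition~\ref{transfer}}

By cutting $f$ into finitely many pieces, we see that it is enough to prove the bilinear versions of \eqref{good} and \eqref{crude} for $\langle W^M_\phi f,h\rangle$, where $f$ and $h$ are each supported in a ball of radius $\delta$. We may assume that $\|f\|_*=\|h\|_*=1$. Lift $f$ and $h$ to functions, denoted by the same letters, supported in balls $B'=B(y_0,\delta)$ and $B=B(x_0,\delta)$ in $X$. For $\gamma\in\Gamma$ let
\[
u_\gamma=U(f\circ\gamma^{-1})=(Uf)\circ\gamma^{-1}.
\]
By uniqueness for the wave equation, the pullback of $W^M_\phi f$ to $X$ is $\sum_\gamma u_\gamma$. Hence
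\[
\langle W^M_\phi f,h\rangle=\sum_{\gamma\in\Gamma}\int_Bu_\gamma\,\overline h\,dx .
\]
Only those $\gamma$ with $d(x_0,\gamma y_0)\le t+3\delta$ contribute, and there are $O(e^{C_Mt})$ of them. So \eqref{crude} follows from \eqref{endpoints}.

We turn to \eqref{good}. By \eqref{offshell}, the terms with $d(x_0,\gamma y_0)<t-3\delta$ contribute $O(e^{C_Mt}\la^{-1/2})$ in total. Let $\Gamma_t$ be the set of the remaining $\gamma$. Then
\begin{equation}\label{shell}
|d(x,y)-t|\le6\delta\qquad\text{if }\ x\in2B,\ \ y\in\gamma B',\ \ \gamma\in\Gamma_t,
\end{equation}
and in particular $\frac12\le d(x,y)\le2t$.

Partition the unit sphere of $T_{x_0}X$ into $O(1)$ sets of angular diameter at most $\pi/4$. Divide $\Gamma_t$ into classes according to which of these sets contains $\nabla d_{\gamma y_0}(x_0)$. Let $\gamma_1\ne\gamma_2$ be in the same class, and let $x\in2B$ and $y_i\in\gamma_iB'$. We claim that the angle $\theta$ between $\nabla d_{y_1}(x)$ and $\nabla d_{y_2}(x)$ satisfies
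\begin{equation}\label{angle}
e^{-bt}\lesssim\theta\le\pi/2 .
\end{equation}

When $d(x,y)\ge\frac12$, the unit vector $\nabla d_y(x)=-\exp_x^{-1}y/|\exp_x^{-1}y|$ has uniformly bounded derivatives in $x$ and in $y$, by \eqref{hess} and the Lipschitz property of $\exp_x^{-1}$. So $\nabla d_{y_i}(x)$ is within $O(\delta)$ of the parallel translate of $\nabla d_{\gamma_iy_0}(x_0)$. This gives the upper bound if $\delta$ is small. For the lower bound, note that distinct points of the orbit $\Gamma y_0$ are at least $2\Inj M$ apart. Therefore, by \eqref{shell},
\[
2\Inj M-2\delta\le d(y_1,y_2)\le12\delta+b^{-1}\sinh\bigl(b(t+6\delta)\bigr)\,\theta .
\]
Since $14\delta\le\Inj M$, the claim follows.

If $e_1,e_2$ are unit vectors at an angle $\theta\le\pi/2$, then $\langle\xi,e_1\rangle^2+\langle\xi,e_2\rangle^2\le(1+\cos\theta)|\xi|^2$. Thus \eqref{hess} and \eqref{angle} give
\[
\nabla^2(d_{y_1}+d_{y_2})\ge\frac{1-\cos\theta}{2t}\,g\gtrsim t^{-1}e^{-2bt}g\qquad\text{on }2B .
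\]
If $(2b+1)\e<\sigma$, this implies \eqref{convex} for large $\la$. By Proposition~\ref{bilinear},
\begin{equation}\label{pair}
\|u_{\gamma_1}u_{\gamma_2}\|_{L^2(B)}^{1/2}\lesssim\la^{-\sigma/16}H^{1/2}
\end{equation}
for any two distinct members of one class.

Now fix a class, and let all sums run over it. At each point, every term other than the largest is at most the geometric mean of itself and the largest. So
\[
\Bigl|\sum_\gamma u_\gamma\Bigr|\le\Bigl(\sum_\gamma|u_\gamma|^q\Bigr)^{1/q}+\sum_{\gamma_1\ne\gamma_2}|u_{\gamma_1}u_{\gamma_2}|^{1/2}.
\]
The balls $\gamma^{-1}B$ are disjoint, and therefore
\[
\sum_\gamma\int_B|u_\gamma|^q\,dx=\sum_\gamma\int_{\gamma^{-1}B}|Uf|^q\,dx\le\|Uf\|_{L^q(X)}^q .
\]
Also, $\|h\|_{4/3}\le\|h\|_1^{1/2}\|h\|_2^{1/2}\le H^{-1/2}$. By H\"older's inequality, \eqref{dispersive} and \eqref{pair},
\[
\int_B\Bigl|\sum_\gamma u_\gamma\Bigr|\,|h|\,dx\lesssim\bigl(H^2\omega(t)\bigr)^{1-\frac2q}\|f\|_{q'}\|h\|_{q'}+e^{2C_Mt}\la^{-\sigma/16}.
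\]
Take $\kappa=\sigma/32$, and require that $2C_M\e\le\kappa$. Summing over the $O(1)$ classes gives \eqref{good}. \qed

\section{Bilinear estimates and convexity}

In this section we prove Proposition~\ref{bilinear}. For the moment $\sigma\in(0,\frac12)$ is arbitrary, $\e\le\sigma/2$, and $\Lambda=\la^\sigma$. Fix a smooth function $\zeta:\R\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. With $U=W_\phi$ as before, set
\[
\psi(s)=\int\phi(s+s')\phi(s')\,ds',\qquad \psi_+(s)=\zeta(\Lambda s)\psi(s),\qquad K=W_{\psi_+}.
\]
Then $\psi$ is real, even and supported in $[-2\delta,2\delta]$, and $\|K\|_{2\to2}\lesssim1$. Both $\phi$ and $\psi_+$ satisfy the hypotheses of Lemma~\ref{kernel} with this $\Lambda$.

We need two lemmas. The first replaces the incoming wave $\overline{Uf}$ by the outgoing wave $K\overline G$. It is a $TT^*$ argument, together with the observation that a Hermitian form can be recovered from the positive times alone.

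\begin{lemma}\label{turn}
For $f,G\in L^2(X)$,
\[
\Bigl|\int G\cdot\overline{Uf}\,dx\Bigr|^2\lesssim\|f\|_2^2\,\Bigl(\,\Bigl|\int G\cdot K\overline G\,dx\Bigr|+\la^{-\sigma}\|G\|_2^2\Bigr).
\]
\end{lemma}

\begin{proof}
The left side is at most $\|f\|_2^2\,\langle UU^*G,G\rangle$. The multiplier of $U$ is
\[
m(\tau)=\tfrac12\bigl(\hat\phi(-\la-\tau)+\hat\phi(-\la+\tau)\bigr).
\]
Since $|\hat\phi|^2=\hat\psi$,
\[
|m(\tau)|^2\le\tfrac12\bigl(\hat\psi(-\la-\tau)+\hat\psi(-\la+\tau)\bigr)=\int\psi(s)\,e^{i\la s}\cos(s\tau)\,ds .
\]
By the spectral theorem, $UU^*\le W_\psi$. Write $\psi(s)=\psi_+(s)+\psi_+(-s)+\psi_0(s)$. Then $\|\psi_0\|_1\lesssim\la^{-\sigma}$ and $W_\psi=K+K^*+W_{\psi_0}$, so
\[
\langle UU^*G,G\rangle\le2|\langle KG,G\rangle|+C\la^{-\sigma}\|G\|_2^2 .
\]
Finally, $\langle KG,G\rangle=\int G\cdot K\overline G\,dx$, because the kernel of $K$ is symmetric.
\end{proof}

The second lemma says that four outgoing waves interact weakly if two of them are transverse. Fix a cutoff $0\le\eta\le1$ which equals one on $B$ and is supported in the interior of $2B$, with derivative bounds independent of $B$.

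\begin{lemma}\label{four}
There is a $C_1=C_1(M)>0$, independent of $\sigma$, such that if $f_1,\dots,f_4\in L^1\cap L^2$ and \eqref{convex} holds, then
\[
\Bigl|\int\eta\cdot Uf_1\cdot Uf_2\cdot Kf_3\cdot Kf_4\,dx\Bigr|\lesssim\la^{C_1\sigma-\frac12}H^6\prod_{i=1}^4\|f_i\|_1 .
\]
\end{lemma}

\begin{proof}
In this proof, $C$ denotes constants depending only on $M$. It suffices to show that
\[
\int\eta(x)\,U(x,y_1)U(x,y_2)K(x,y_3)K(x,y_4)\,dx=O\bigl(\Lambda^C\la^{-1/2}H^6\bigr),
\]
uniformly in $y_i\in\supp f_i$. Expand each kernel by Lemma~\ref{kernel}. The terms which contain a remainder are $O(\Lambda^C\la^{-1}H^6)$. The one other term is
\[
H^8\int e^{i\la\Phi(x)}A(x)\,dx,\qquad \Phi=d_{y_1}+d_{y_2}+d_{y_3}+d_{y_4}.
\]
Here $A$ is supported in the interior of $2B$, the phase is smooth near $\supp A$, and on that set $|\nabla^kA|+|\nabla^{k+1}\Phi|\lesssim\Lambda^C$ for $0\le k\le n$. Since $H^2\la^{-n/2}=\la^{-1/2}$, we must show that
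\begin{equation}\label{osc}
\int e^{i\la\Phi}A\,dx=O\bigl(\Lambda^C\la^{-n/2}\bigr).
\end{equation}

Let $x_*$ be a point where $\Phi$ attains its minimum on the convex set $2B$, and put $\rho(x)=d(x,x_*)\le1$. Given $x\in\supp A$, let $x(s)$, $0\le s\le\rho(x)$, be the unit speed geodesic from $x_*$ to $x$. By \eqref{convex} and the convexity of $d_{y_3}$ and $d_{y_4}$, the function $\Phi(x(s))-s^2/(2\Lambda)$ is convex. Its right derivative at $s=0$ is nonnegative, and hence so is its derivative at $s=\rho(x)$. Therefore
\[
|\nabla\Phi|\ge\Lambda^{-1}\rho\qquad\text{on }\supp A .
\]
It follows that the vector field $V=\nabla\Phi/|\nabla\Phi|^2$ satisfies $|\nabla^kV|\lesssim\Lambda^C\rho^{-1-k}$ there, for $k\le n$.

Split $A$ using the cutoff $\zeta(\la^{1/2}\rho)$, whose derivatives of order $k$ are $O(\rho^{-k})$. The part supported where $\rho\le2\la^{-1/2}$ contributes $O(\Lambda^C\la^{-n/2})$. In the other part we integrate by parts $n$ times, using $Ve^{i\la\Phi}=i\la e^{i\la\Phi}$. This bounds its contribution by a multiple of
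\[
\Lambda^C\int_{\la^{-1/2}\le\rho\le1}(\la\rho^2)^{-n}\,dx\lesssim\Lambda^C\la^{-n/2},
\]
which proves \eqref{osc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bilinear}]
Fix $\sigma=1/(2C_1+2)$, so that $C_1\sigma-\frac12=-\sigma$. Let $u=Uf_1$ and $v=Uf_2$. We have $\|f_i\|_2\le1$ and $\|f_i\|_1\le H^{-1}$, so by \eqref{endpoints}
\[
\|u\|_2+\|v\|_2\lesssim1,\qquad \|u\|_\infty+\|v\|_\infty\lesssim H .
\]
Define
\[
G_1=\eta\,u\,v\,\overline v,\qquad G_2=\eta\,u\,v\,K\overline{G_1}.
\]
By H\"older's inequality and the $L^2$-boundedness of $K$,
\[
\|G_1\|_1\lesssim H,\quad\|G_1\|_2\lesssim H^2,\qquad\|G_2\|_1\lesssim H^3,\quad\|G_2\|_2\lesssim H^4 .
\]
Consider the three integrals
\begin{align*}
I_0&=\int\eta\,u\,v\,\overline u\,\overline v\,dx=\int G_1\,\overline u\,dx,\\
I_1&=\int G_1\,K\overline{G_1}\,dx=\int G_2\,\overline v\,dx,\\
I_2&=\int G_2\,K\overline{G_2}\,dx=\int\eta\,u\,v\,K\overline{G_1}\,K\overline{G_2}\,dx .
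\end{align*}
Lemma~\ref{four} gives $|I_2|\lesssim\la^{-\sigma}H^6\cdot H^{-2}\cdot H\cdot H^3=\la^{-\sigma}H^8$. Two applications of Lemma~\ref{turn} now yield
\[
|I_1|^2\lesssim|I_2|+\la^{-\sigma}H^8\lesssim\la^{-\sigma}H^8,\qquad I_0^2\lesssim|I_1|+\la^{-\sigma}H^4\lesssim\la^{-\sigma/2}H^4 .
\]
The left side of \eqref{bil} is at most $I_0$, so the proof is complete.
\end{proof}

\section{Two related problems}

The saving in \eqref{bil} is very small. Two Gaussian beams which cross at a fixed angle have $\int|uv|^2\approx\la^{-1/2}H^2$, and it would be interesting to know how close to this a direct argument can come. A better exponent would not lead to narrower windows here, because we would still have to sum over $e^{C_Mt}$ deck transformations.

Also, we have used the convexity of $d_y$ in an essential way, and it can fail on manifolds without conjugate points. Our argument therefore does not recover the extensions in \cite{Z}. On the other hand, the kernel of $K$ is supported where $d(x,y)\le2\delta$, so two of the four distance functions in $\Phi$ are convex on any manifold if $\delta$ is small. One may ask whether this is enough to carry the method over to that setting.

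\section{Appendix: The wave kernel on the universal cover}

It remains to prove Lemma~\ref{kernel}. We first state the Hadamard parametrix in the form that we need. Let $r=d(x,y)$. Let $Y_z(s)=s_+^z/z!$ be the usual family of homogeneous distributions, defined for all $z$ by analytic continuation. If $N$ is large enough, depending on $n$, then for $t>0$ the wave kernel on $X$ vanishes when $r>t$ and satisfies
\begin{equation}\label{hadamard}
\cos(tP)(x,y)=\sum_{j=0}^Nw_j(x,y)\,t\,Y_{j-\frac{n+1}2}(t^2-r^2)+E(t,x,y).
\end{equation}
The $w_j$ are smooth, and $w_0=c_n\Theta^{-1/2}$, where $\Theta$ is the Jacobian of $\exp_y$ at $\exp_y^{-1}x$. Moreover, for each $k$ there is a constant $C$ such that
\begin{equation}\label{growth}
|\nabla_x^kw_j|+|\nabla_x^k(r^2)|\le Ce^{Cr},\qquad |E|+|\partial_tE|\le Ce^{Ct}.
\end{equation}

These facts go back to B\'erard~\cite{Be}; see also \cite[\S3.6]{S14} and, for derivative bounds, \cite[\S3 and Appendix B]{K}. We recall the reason for \eqref{growth}. The derivatives of the geodesic flow grow at most exponentially, and $\|d\exp_y^{-1}\|\le1$, so the derivatives of $\exp_y^{-1}$ also grow at most exponentially. This bounds the derivatives of $r^2$ and, through the transport equations, those of the $w_j$. The remainder solves a wave equation with zero Cauchy data, whose forcing term is a constant multiple of $(\Delta_xw_N)\,t\,Y_{N-(n+1)/2}(t^2-r^2)$. It is bounded by energy estimates and Sobolev embedding.

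We also need G\"unther's comparison theorem, which in our notation reads
\begin{equation}\label{gunther}
r^{n-1}\Theta\ge\omega(r)^{-2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{kernel}]
The kernel vanishes for $r>\max\supp\phi$ by finite propagation speed, so we may assume that $r\le\log\Lambda$. Insert \eqref{hadamard} into the definition of $W_\phi$. By \eqref{growth} and one integration by parts, $E$ contributes $O(\Lambda^C\la^{-1})$.

Fix $j$, and put $z=j-\frac{n+1}2$ and $h_j(t,r)=\phi(t)\,t\,(t+r)^z$. Since $\Lambda^{-1}\le t\le\log\Lambda$ on $\supp\phi$, each derivative of $h_j$ is bounded by a constant times a power of $\Lambda$. For $t>0$ we have $Y_z(t^2-r^2)=(t+r)^zY_z(t-r)$. Also, $\int Y_z(s)e^{i\tau s}\,ds=e^{i\pi(z+1)/2}(\tau+i0)^{-z-1}$. So, with $F(s)=h_j(r+s,r)$,
\[
\int\phi(t)e^{i\la t}\,t\,Y_z(t^2-r^2)\,dt=\frac{e^{i\pi(z+1)/2}}{2\pi}\,e^{i\la r}\int\hat F(\tau)\,(\la+\tau+i0)^{-z-1}\,d\tau .
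\]
Each Schwartz seminorm of $\hat F$ is bounded by a constant times a power of $\Lambda$. Hence, after inserting a smooth cutoff, the region $|\tau|\ge\la/4$ contributes $O(\Lambda^C\la^{-1})$. On $|\tau|\le\la/2$ we expand $(\la+\tau)^{-z-1}$ to order $n$ in $\tau$, and use $\int\tau^l\hat F\,d\tau=2\pi(-i)^lF^{(l)}(0)$. Since $\la^{-z-1}=H^2\la^{-j}$, the integral equals
\[
H^2e^{i\la r}\sum_{l=0}^nc_{j,l}\,\la^{-j-l}\,(\partial_t^lh_j)(r,r)+O(\Lambda^C\la^{-1}).
\]

The formula in the lemma therefore holds with
\[
a(x,y)=\sum_{j=0}^N\sum_{l=0}^nc_{j,l}\,\la^{-j-l}\,w_j(x,y)\,(\partial_t^lh_j)(r,r).
\]
This vanishes unless $r\in\supp\phi$. In that case $\Lambda^{-1}\le r\le\log\Lambda$, and the bounds for the derivatives of $a$ and $r$ follow from \eqref{growth}. The term with $j=l=0$ is a constant multiple of $\phi(r)\,(r^{n-1}\Theta)^{-1/2}$, which is $O(|\phi(r)|\omega(r))$ by \eqref{gunther}. All the other terms are $O(\Lambda^C\la^{-1})$. Only finitely many derivatives have been used, their number depending on $n$, so a single exponent $C_0=C_0(M)$ works throughout.
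\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} P.~B\'erard, {\em On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. {\bf 155} (1977), 249--276.

\bibitem{Bl} M.~D. Blair, {\em Nonconcentration of eigenfunctions in microlocal Kakeya--Nikodym norms: a phase space approach}, arXiv:2607.28882.

\bibitem{BHS} M.~D. Blair, X.~Huang and C.~D. Sogge, {\em Improved spectral projection estimates}, J. Eur. Math. Soc., doi:10.4171/JEMS/1571.

\bibitem{BS18} M.~D. Blair and C.~D. Sogge, {\em Concerning Toponogov's theorem and logarithmic improvement of estimates of eigenfunctions}, J. Differential Geom. {\bf 109} (2018), 189--221.

\bibitem{BS19} M.~D. Blair and C.~D. Sogge, {\em Logarithmic improvements in $L^p$ bounds for eigenfunctions at the critical exponent in the presence of nonpositive curvature}, Invent. Math. {\bf 217} (2019), 703--748.

\bibitem{Bo} J.~Bourgain, {\em Besicovitch type maximal operators and applications to Fourier analysis}, Geom. Funct. Anal. {\bf 1} (1991), 147--187.

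\bibitem{BG} J.~Bourgain and L.~Guth, {\em Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. {\bf 21} (2011), 1239--1295.

\bibitem{HT} A.~Hassell and M.~Tacy, {\em Improvement of eigenfunction estimates on manifolds of nonpositive curvature}, Forum Math. {\bf 27} (2015), 1435--1451.

\bibitem{HS} X.~Huang and C.~D. Sogge, {\em Curvature and sharp growth rates of log-quasimodes on compact manifolds}, Invent. Math. {\bf 239} (2025), 947--1008.

\bibitem{K} B.~Keeler, {\em A logarithmic improvement in the two-point Weyl law for manifolds without conjugate points}, Ann. Inst. Fourier; arXiv:1905.05136.

\bibitem{L} S.~Lee, {\em Linear and bilinear estimates for oscillatory integral operators related to restriction to hypersurfaces}, J. Funct. Anal. {\bf 241} (2006), 56--98.

\bibitem{Pe} P.~Petersen, {\em Riemannian Geometry}, 3rd ed., Graduate Texts in Mathematics 171, Springer, 2016.

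\bibitem{S88} C.~D. Sogge, {\em Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. {\bf 77} (1988), 123--138.

\bibitem{S14} C.~D. Sogge, {\em Hangzhou Lectures on Eigenfunctions of the Laplacian}, Annals of Mathematics Studies 188, Princeton University Press, 2014.

\bibitem{S17} C.~D. Sogge, {\em Improved critical eigenfunction estimates on manifolds of nonpositive curvature}, Math. Res. Lett. {\bf 24} (2017), 549--570.

\bibitem{SZ} C.~D. Sogge and S.~Zelditch, {\em On eigenfunction restriction estimates and $L^4$-bounds for compact surfaces with nonpositive curvature}, in Advances in Analysis: The Legacy of Elias M. Stein, Princeton University Press, 2014, 447--461.

\bibitem{T} T.~Tao, {\em A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. {\bf 13} (2003), 1359--1384.

\bibitem{TVV} T.~Tao, A.~Vargas and L.~Vega, {\em A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. {\bf 11} (1998), 967--1000.

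\bibitem{To} P.~A. Tomas, {\em A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. {\bf 81} (1975), 477--478.

\bibitem{W} T.~Wolff, {\em A sharp bilinear cone restriction estimate}, Ann. of Math. {\bf 153} (2001), 661--698.

\bibitem{Z} C.~Zhang, {\em Sharp logarithmic improvements for spectral projections}, arXiv:2612.01971.

\end{thebibliography}

\end{document}
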